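# A short proof of the Sleator–Tarjan–Thurston conjecture on filling the 2-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $v\ge 13$, some $v$-vertex triangulation of the 2-sphere cannot be filled with fewer than $2v-10$ tetrahedra. Sleator, Tarjan and Thurston conjectured this, and Doyle, Ellison and Wang proved it using a computer-checked weight function. We prove it by a one-page induction that uses no weights, orientations or computer.

## 1. Introduction

Let $\sigma$ be an oriented simplicial triangulation of the 2-sphere with $v$ vertices, regarded as a subcomplex of the simplex on those vertices. Its *tet-volume* $\operatorname{tetvol}(\sigma)$ is the least number of tetrahedra in an oriented 3-subcomplex $\tau$ of that simplex with $\partial\tau=\sigma$. Let $d(v)$ be the maximum tet-volume of a $v$-vertex triangulation.

**Theorem 1.** $d(v)=2v-10$ for every $v\ge 13$.

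The upper bound is easy [5]. By Euler's formula $\sigma$ has $2v-4$ triangles. Coning from a vertex $a$ over the triangles that do not contain it gives

$$\operatorname{tetvol}(\sigma)\le 2v-4-\deg a. \tag{1}$$

The average degree is $6-12/v$, so for $v\ge13$ some vertex has degree at least 6. The content of the theorem is the lower bound.

**Previous work.** Sleator, Tarjan and Thurston [5] conjectured Theorem 1 and proved it for sufficiently large $v$, using hyperbolic volume. Mathieu and Thurston [2] outlined a proof for large $v$ using network flows. Pournin [3] proved the corresponding statement about flip distance for all $v\ge 13$, which does not imply Theorem 1.

Theorem 1 is due to Doyle, Ellison and Wang [1], and theirs is the only earlier proof I know. They exhibit a weight function on oriented triangles that sums to $2v-10$ over a certain sphere and to at most 1 over the boundary of every tetrahedron. They verify the latter property by computer, with a partial check by hand.

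**What is new.** We give a direct, self-contained counting proof of the lower bound. Merging the first $k+1$ vertices of one of the spheres of [1] gives a smaller sphere of the same family. If this destroys at least $2k$ tetrahedra of a filling, induction applies. If that fails for $k=1,2,3,4$, then seven tetrahedra of the filling are forced, and they let us finish with $k=6$.

The spheres are taken from [1]. Induction by merging vertices is the strategy Pournin [3] used for flip sequences, building on an operation of Rambau [4]. Here it needs only one family of examples and no computed base cases.

The proof works modulo 2, so it also covers fillings that cannot be oriented. Unlike the weight function, it does not bound fractional fillings, which are not part of Theorem 1. Section 4 gives two by-products: Pournin's lower bound, and the sharpness of (1) for every maximum degree from 6 to $v-1$.

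## 2. The spheres

Vertices are nonnegative integers. A *triangle* is a set of three vertices and a *tetrahedron* is a set of four. We list vertices in increasing order, writing for instance $[0,1,2,6]$ or just $0126$. Finite sets of simplices are added modulo 2.

A *filling* of a set $S$ of triangles is a finite set $F$ of tetrahedra with $\partial F=S$ modulo 2. That is, $S$ consists of the triangles lying in an odd number of members of $F$. Forgetting orientations turns any $\tau$ as above into a filling. A simplicial 3-ball with boundary $S$ also gives a filling, even if it has interior vertices.

Fix $n\ge1$, and write $x^+=\max(x,0)$ and $\bar x=\min(x,n)$. Define

$$S_n=\sum_{k=1}^{n-1}(A_k+B_k),\qquad A_k=[(k-5)^+,\,k,\,k+1],\qquad B_k=[k-1,\,k,\,\overline{k+5}].$$

Then $S_1=S_2=0$, and for $n\ge3$ the $2n-2$ summands are distinct.

**Lemma 2.** For $n\ge6$, $S_n$ is a triangulated 2-sphere with $n+1$ vertices.

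*Proof.* The tetrahedra $0126$, $0236$, $0346$, $0456$, each glued to the next along a triangle, form a ball with boundary $S_6$.

To pass from $S_n$ to $S_{n+1}$, add 1 to every positive label, and then subdivide the edge $07$ by a new vertex 1. The old triangles $B_1=016$ and $A_5=056$ are replaced by $012$, $127$, $016$, $167$, which are the new $A_1,B_2,B_1,A_6$. Every other $A_k$ or $B_k$ becomes the new $A_{k+1}$ or $B_{k+1}$. ∎

This sphere is called $T_{n+1}$ in [1].

## 3. The lower bound

Let $f(n)$ be the least size of a filling of $S_n$. Taking $n=v-1$, Theorem 1 follows from (1), Lemma 2 and the next statement.

**Theorem 3.** $f(n)\ge 2n-8$ for every $n\ge1$.

Define the *level* of a triangle or tetrahedron to be its second smallest vertex. Thus $A_k$ and $B_k$ have level $k$. Given a filling $F$ of $S_n$, let $N_k$ be the number of its tetrahedra of level at most $k$.

**Lemma 4.** $|F|\ge N_k+f(n-k)$ for $1\le k<n$.

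*Proof.* Apply the vertex map $x\mapsto(x-k)^+$, discarding simplices that acquire a repeated vertex. Like any simplicial map, this commutes with $\partial$. The discarded simplices are exactly those of level at most $k$. For $j>k$, the triangles $A_j,B_j$ of $S_n$ go to the summands $A_{j-k},B_{j-k}$ of $S_{n-k}$. So the image of $F$ is a filling of $S_{n-k}$ with at most $|F|-N_k$ tetrahedra. ∎

For $n\ge3$ some tetrahedron of $F$ contains $A_1=012$, so $N_1\ge1$. Hence $f(n)\ge f(n-1)+1$ for $n\ge 3$, and therefore

$$f(n)\ge n-2\qquad\text{for all } n\ge1. \tag{2}$$

*Proof of Theorem 3.* We use induction on $n$. For $n\le6$ the claim follows from (2). Let $n\ge7$, and let $F$ be a filling of $S_n$. If $N_k\ge2k$ for some $k\in\{1,2,3,4\}$, then Lemma 4 gives $|F|\ge 2k+2(n-k)-8=2n-8$. So assume that

$$N_1\le1,\qquad N_2\le3,\qquad N_3\le5,\qquad N_4\le7. \tag{3}$$

**Step 1: seven tetrahedra are forced.** A tetrahedron $[a,k,c,d]$ has two *lower faces* $[a,k,c]$ and $[a,k,d]$. They have level $k$ and the same smallest vertex. Its two *upper faces* have level greater than $k$.

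Since $\partial F=S_n$, the lower faces of the level-$k$ tetrahedra of $F$ sum to

$$A_k+B_k+(\text{the level-}k\text{ upper faces of the tetrahedra of } F \text{ of smaller level}). \tag{4}$$

This determines the following table, one row at a time.

| $k$ | the triangles in (4) | tetrahedra of level $k$ | their upper faces |
|---|---|---|---|
| 1 | $012,\ 016$ | $0126$ | $026,\ 126$ |
| 2 | $023,\ 026;\quad 126,\ 127$ | $0236;\quad 1267$ | $036,\ 236;\quad 167,\ 267$ |
| 3 | $034,\ 036;\quad 236,\ 23\bar8$ | $0346;\quad 236\bar8$ | $046,\ 346;\quad 26\bar8,\ 36\bar8$ |
| 4 | $045,\ 046;\quad 346,\ 34\bar9$ | $0456;\quad 346\bar9$ | $056,\ 456;\quad 36\bar9,\ 46\bar9$ |

In the first row, (3) allows only one tetrahedron, and it must contain both triangles. In each later row, (3) allows at most two new tetrahedra, and they must supply four distinct lower faces. There is only one way to pair those four triangles by smallest vertex.

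**Step 2: up to five more tetrahedra are needed.** Among the five triangles

$$[2,6,7],\qquad[3,6,8],\qquad[4,6,9],\qquad[4,5,10],\qquad[5,6,11],$$

keep those whose largest vertex is less than $n$. There are $\min(n,12)-7$ of them.

Each of the first three, if kept, lies in exactly one of the seven forced tetrahedra. It is not in $S_n$, being neither $A_6$ nor $B_6$. Each of the last two, if kept, is in $S_n$ (they are $B_5$ and $B_6$) and lies in none of the seven. By parity, every kept triangle lies in a further tetrahedron of $F$.

These further tetrahedra have level at most 6, since each kept triangle has two vertices that are at most 6. They are distinct, since no two of the five triangles share an edge. Therefore

$$N_6\ge\min(n,12).$$

Now apply Lemma 4 with $k=6$. If $n\le12$, then (2) gives
$$|F|\ge n+(n-6)-2=2n-8.$$
If $n>12$, the induction hypothesis gives
$$|F|\ge 12+2(n-6)-8=2n-8. \qquad ∎$$

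This completes the proof of Theorem 1.

## 4. Two by-products

### Flip distance

The standard passage from flips to tetrahedra [5] now gives the lower bound in Pournin's theorem on the diameter of the associahedron.

**Corollary 5** (Pournin [3]). For $v\ge13$, some two triangulations of a convex $v$-gon are at least $2v-10$ flips apart.

*Proof.* Put $n=v-1$. Cut $1,\dots,n-1$ into consecutive blocks of four, the last possibly shorter. Form one increasing path from $0$ to $n$ through the odd-numbered blocks, and another through the even-numbered blocks. Every step has length 1 or 5, or joins $n$ to one of $n-5,\dots,n-1$. All such pairs are edges of $S_n$, so the two paths form a Hamiltonian cycle.

This cycle cuts $S_n$ into two triangulations $\alpha,\beta$ of a $v$-gon. A flip changes a triangulation by the boundary of one tetrahedron. So $m$ flips from $\alpha$ to $\beta$ give a filling of $\alpha+\beta=S_n$ with at most $m$ tetrahedra. Apply Theorem 3. ∎

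### Every maximum degree

The same argument gives the following extension, and shows where the number 6 enters.

**Theorem 6.** For all integers $v>D\ge6$, some $v$-vertex triangulation of the 2-sphere has maximum degree $D$ and tet-volume exactly $2v-4-D$.

*Proof.* Replace 5 by $D-1$ in the definitions of $A_k$ and $B_k$. Then $S_D$ bounds the ball formed by the tetrahedra $[0,k,k+1,D]$, $1\le k\le D-2$. For $n\ge D$, shifting labels and subdividing $[0,D+1]$ turns $S_n$ into $S_{n+1}$, as in Lemma 2. So $S_n$ is a sphere for $n\ge D$, and its vertex 0 has degree $D$. Lemma 4 and (2) hold with the same proofs.

We show by induction that $f(n)\ge2n-2-D$. For $n\le D$ this follows from (2). For $n>D$, Lemma 4 lets us assume that $N_k\le2k-1$ for $1\le k\le D-2$. Level 1 then consists of $[0,1,2,D]$. For $k=2,\dots,D-2$ in turn, (4) consists of the four triangles

$$[0,k,k+1],\quad [0,k,D],\quad [k-1,k,D],\quad [k-1,k,\overline{k+D-1}].$$

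So level $k$ consists of $[0,k,k+1,D]$ and $[k-1,k,D,\overline{k+D-1}]$. This forces $2D-5$ tetrahedra in all.

Next consider the triangles

$$[k,D,k+D-1]\ \ (2\le k\le D-2),\qquad [D-2,D-1,2D-2],\qquad [D-1,D,2D-1].$$

No two share an edge. Keep the $\min(n,2D)-D-1$ of them whose largest vertex is less than $n$. A kept triangle of the first kind lies in exactly one forced tetrahedron and is not in $S_n$. The last two, if kept, are in $S_n$ and lie in no forced tetrahedron. As in Step 2,

$$N_D\ \ge\ \min(n,2D)+(D-6)\ \ge\ \min(n,2D).$$

Apply Lemma 4 with $k=D$, using (2) if $n\le 2D$ and the induction hypothesis otherwise. In both cases $|F|\ge2n-2-D$.

With $n=v-1$, this gives $\operatorname{tetvol}(S_n)\ge2v-4-D$. By (1), equality holds and no vertex has degree greater than $D$. ∎
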